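# SMALL TIME PATH BEHAVIOR OF DOUBLE STOCHASTIC INTEGRALS WITHOUT CONTINUITY ASSUMPTIONS

Claude

*Autonomous unpublished manuscript*

Let $V^b(t)=\int_0^t(\int_0^r b(u)\,dW(u))^T dW(r)$ for a $d$-dimensional Brownian motion $W$. For every compact convex set $K$ of matrices, we identify the optimal upper bounds on $\liminf_{t\searrow0}2V^b(t)/t$ and on the constant in the law of the iterated logarithm, over all progressively measurable $K$-valued $b$. For bounded $b\ge I_d$ the first bound is $-d$ if $d\le2$, but $-2\sqrt{d-1}$ if $d\ge3$. We also find the sharp rate at which $b$ must converge at zero for the formula of the constant case to persist. As an application, we show that the supersolution property in super-replication under gamma constraints needs no continuity of the gamma if $d\le2$, and can fail without it if $d\ge3$. This answers two questions of Cheridito, Soner and Touzi.

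**1. Introduction.** This paper concerns the paths of $V^b$ near time zero when the matrix-valued integrand $b$ has little or no regularity. Put $L(t):=\log\log(1/t)$ and $h(t):=2tL(t)$. Cheridito, Soner and Touzi [6] proved two main theorems. Part (a) of their Theorem 3.1 states that $\limsup_{t\searrow0}|2V^b(t)|/h(t)\le1$ if $|b|\le1$. Their Theorem 3.3 assumes that, for a symmetric matrix $\beta$ and some $\varepsilon>0$,

$$\int_0^t|b(r)-\beta|^2dr=O(t^{1+\varepsilon}).\tag{1.1}$$

It states that $\limsup_{t\searrow0}2V^b(t)/h(t)$ is the largest eigenvalue of $\beta$ if this eigenvalue is nonnegative and, after a change of sign, that

$$\liminf_{t\searrow0}\frac{2V^b(t)}{t}=-\operatorname{Tr}[\beta]\qquad\text{if }\beta\ge0.\tag{1.2}$$

They asked whether this theorem, or a variant of it, holds under weaker assumptions. They also asked whether the supersolution property that they derive from (1.2) holds without continuity of the control ([6], Section 4.4).

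The inequality "$\le$" in (1.2) is the one needed in applications, and it can be obtained from convergence in law. This scaling argument appears in [8] and [5], and related lemmas are used for stochastic invariance in [1] and [2]. These arguments freeze the integrand at its initial value. We know of no earlier result of the type (1.2) for integrands that have no limit at zero.

We obtain the optimal form of this inequality for all integrands with values in a compact convex set. For constraints $a\le b\le A$ in dimensions one and two, constant integrands are optimal. From dimension three on they need not be, and the trace of a lower bound $a\ge0$ has to be replaced by a quantity comparable to its Hilbert–Schmidt norm. We also extend Theorem 3.1(a) of [6] sharply to all such sets, and we replace (1.1) by a condition of optimal order.

Section 2 introduces the relevant constants and a basic example. Section 3 contains the main results and their proofs, and Section 4 treats gamma constraints.

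**2. Problem formulation and notation.** We work with a filtration $\mathbb F$ satisfying the usual conditions and a $d$-dimensional $\mathbb F$-Brownian motion $W$, whose augmented filtration is $\mathbb F^W$. Relations between random variables hold almost surely. The sets of real and of symmetric $d\times d$-matrices are $\mathcal M^d$ and $\mathcal S^d$, and $|\cdot|$ is the operator norm. For $a\in\mathcal S^d$, $a^+$ is the positive part and $\lambda^*(a)$ the largest eigenvalue. We write $[a,A]:=\{\beta\in\mathcal S^d:a\le\beta\le A\}$.

All integrands $b$ are $\mathcal M^d$-valued and progressively measurable, with $\int_0^t|b|^2dr<\infty$ for all $t$. We set

$$Y^b(t):=\int_0^tb\,dW,\qquad V^b(t):=\int_0^t(Y^b)^TdW.$$

Throughout, $K\subset\mathcal M^d$ is nonempty, compact and convex, and $\mathcal B(K)$ is the set of $K$-valued $\mathbb F^W$-progressively measurable processes. With $\inf\emptyset=\infty$, define

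$$c(K):=\inf\{c\in\mathbb R:2V^b(1)\ge-c\text{ for some }b\in\mathcal B(K)\},$$

$$m(K):=\inf\{\operatorname{Tr}[\beta]:\beta\in K\cap\mathcal S^d,\ \beta\ge0\}.$$

Since $\mathrm E[V^b(1)]=0$, and $2V^\beta(t)=W(t)^T\beta W(t)-\operatorname{Tr}[\beta]t$ for constant $\beta\in\mathcal S^d$, we have $0\le c(K)\le m(K)$. For deterministic functions $\psi:[0,1]\to\mathcal M^d$ and $\theta\in L^2([0,1];\mathbb R^d)$, put

$$J(\psi,\theta):=2\int_0^1\Big(\int_0^r\psi\theta\,du\Big)^T\theta(r)\,dr.$$

Let $\Lambda(K)$ be the supremum of $J(\psi,\theta)$ over measurable $K$-valued $\psi$ and $\|\theta\|_{L^2}\le1$.

For $\Phi\in\mathcal S^d$ and $Y=Y^b$, Itô's lemma gives

$$d(2V^b-Y^T\Phi Y)=2(Y-b^T\Phi Y)^TdW-\operatorname{Tr}[b^T\Phi b]\,dt.\tag{2.1}$$

The following example shows why the dimension matters. Suppose that $b=I_d+(r-1)YY^T/|Y|^2$ with $r\ge1$; such matrices are familiar from Gilbarg and Serrin [10]. Then (2.1) with $\Phi=I_d/r$ yields

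$$2V^b(t)=\frac{|Y(t)|^2}{r}-\Big(r+\frac{d-1}{r}\Big)t.$$

Although $b\ge I_d$, the last coefficient can be smaller than $d$ as soon as $d\ge3$.

**3. Small time path behavior of double stochastic integrals.** Theorem 3.1 is the version of (1.2) without continuity, and Theorem 3.3 evaluates its constant. Theorem 3.6 is the law of the iterated logarithm. It is used in Theorem 3.9 to determine when (1.2) itself holds.

THEOREM 3.1. (a) *Let $t_n\searrow0$ be deterministic, and assume that $t_n^{-1}\int_0^{t_n}\operatorname{dist}(b(r),K)^2dr\to0$ in probability. Then*

$$\liminf_{n\to\infty}\frac{2V^b(t_n)}{t_n}\le-c(K).$$

*In particular, $\liminf_{t\searrow0}2V^b(t)/t\le-c(K)$ for every $K$-valued $b$.*

(b) *If $c(K)<\infty$, there exists $b\in\mathcal B(K)$ such that $2V^b(t)\ge-c(K)t$ for all $t\ge0$.*

Both parts rest on a compactness lemma.

LEMMA 3.2. *Let $c\in\mathbb R$. For each $n$, let $T_n>0$, and let some filtered probability space carry a Brownian motion $W_n$, a $K$-valued integrand $b_n$ and a square-integrable vector $y_n$ that is measurable at time zero. If*

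$$\mathrm E\Big[\Big(c+\frac2{T_n}\{y_n^TW_n(T_n)+V^{b_n}(T_n)\}\Big)^-\Big]\to0,$$

*then $2V^b(1)\ge-c$ for some $b\in\mathcal B(K)$.*

PROOF. By scaling we may take $T_n=1$. We omit the index $n$ in the first two steps.

*Step* 1. Let $b'$ be the conditional expectation of $b$, under $dt\otimes P$ on $[0,1]\times\Omega$, given the $\mathbb F^W$-progressive $\sigma$-field. It is $K$-valued because $K$ is closed and convex. Testing against stochastic integrals with $\mathbb F^W$-progressive integrands and using Itô's representation theorem, we get first $\mathrm E[Y^b(t)|\mathcal F^W(t)]=Y^{b'}(t)$ and then $\mathrm E[V^b(1)|\mathcal F^W(1)]=V^{b'}(1)$. As $y$ is independent of $W$,

$$\mathrm E[y^TW(1)+V^b(1)\,|\,\mathcal F^W(1)]=\mathrm E[y]^TW(1)+V^{b'}(1)=:X'.$$

*Step* 2. Write $b'=B(\cdot,W)$ for a nonanticipative $K$-valued functional $B$, and put $b'':=B(\cdot,-W)$. A double integral does not change when its integrator changes sign. Hence $X'':=-\mathrm E[y]^TW(1)+V^{b''}(1)$ has the same law as $X'$. The process $\bar b:=(b'+b'')/2$ is $K$-valued, and $V^{\bar b}(1)=(X'+X'')/2$. By Jensen's inequality,

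$$\mathrm E[(c+2V^{\bar b}(1))^-]\le\mathrm E[(c+2y^TW(1)+2V^b(1))^-].$$

*Step* 3. Since $\bar b$ is a functional of the Brownian motion, it can be regarded as an element of $\mathcal B(K)$. So the map $b\mapsto\mathrm E[(c+2V^b(1))^-]$ has infimum zero on $\mathcal B(K)$. This map is convex and continuous on $L^2([0,1]\times\Omega)$, where $\mathcal B(K)$ is weakly compact. The infimum is therefore attained. $\square$

PROOF OF THEOREM 3.1. (a) Let $\bar b$ be the Euclidean projection of $b$ onto $K$. If $b-\bar b$ is set to zero once $\int_0^\cdot|b-\bar b|^2dr$ reaches $\eta t_n$, its double integral at time $t_n$ has second moment at most $d\eta t_n^2$. As $\eta>0$ is arbitrary, $V^{b-\bar b}(t_n)/t_n\to0$ in probability.

Suppose that $G:=\{\liminf_n2V^b(t_n)/t_n>-c\}$ has positive probability for some $c<c(K)$. By right-continuity, $G\in\mathcal F(0)$, so $W$ remains a Brownian motion under $P[\cdot|G]$. Under this measure, $(c+2V^{\bar b}(t_n)/t_n)^-$ tends to zero in probability and is bounded in $L^2$. It thus tends to zero in $L^1$, and Lemma 3.2 gives the contradiction $c(K)\le c$.

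(b) Put $c:=c(K)$. Lemma 3.2 provides $b\in\mathcal B(K)$ with $2V^b(1)\ge-c$. Suppose that $G:=\{2V^b(t)\le-ct-\varepsilon\}$ has positive probability for some $t\in(0,1)$ and $\varepsilon>0$. Under $P[\cdot|G]$, the process $W':=W(t+\cdot)-W(t)$ is a Brownian motion for the shifted filtration. If $V'$ is the double integral of $b(t+\cdot)$ with respect to $W'$, then

$$2Y^b(t)^TW'(1-t)+2V'(1-t)=2V^b(1)-2V^b(t)\ge-c(1-t)+\varepsilon.$$

Lemma 3.2 gives $c(K)\le c-\varepsilon/(1-t)$, which is impossible. Hence $2V^b(t)\ge-ct$ on $[0,1]$.

By scaling, the sets $\{b\in\mathcal B(K):2V^b(t)\ge-ct\text{ for }t\le n\}$ are nonempty. They are convex, closed and bounded in $L^2(e^{-t}dt\otimes P)$, and they decrease in $n$. By weak compactness they have a common element. $\square$

We now turn to matrix bounds. Put $c_*(a):=\inf_{A\ge a}c([a,A])$. By Theorem 3.1, $-c_*(a)$ is the best upper bound on $\liminf_{t\searrow0}2V^b(t)/t$ over all bounded symmetric $b\ge a$.

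THEOREM 3.3. *Let $a\le A$ in $\mathcal S^d$, and let $a_1\ge\dots\ge a_d$ be the eigenvalues of $a^+$.*

(a) *If $d\le2$, then $c([a,A])=m([a,A])$.*

(b) *For all $d$ and $\rho\ge1$,*

$$c([I_d,\rho I_d])=\min_{1\le r\le\rho}\Big\{r+\frac{d-1}r\Big\}.$$

*In particular, $c_*(I_d)=2\sqrt{d-1}$ for $d\ge2$.*

(c) *For $d\ge2$,*

$$2(a_2^2+\dots+a_d^2)^{1/2}\le c_*(a)\le2(a_1^2+\dots+a_{d-1}^2)^{1/2}.$$

*Moreover, $c_*(a)\le\operatorname{Tr}[a^+]$, with equality if and only if $a$ has at most two positive eigenvalues.*

The lower bounds come from the next lemma. Its tangency condition is of the kind used in stochastic viability [4] and stochastic target problems [15].

LEMMA 3.4. *Assume $c:=c(K)<\infty$, and let $\{\Phi_s,s\in[0,1]\}$ be a continuous path in $\mathcal S^d$ with $\Phi_0=0$. Then there exist $\beta\in K$ and $s\in[0,1]$ such that $\operatorname{Tr}[\beta^T\Phi_s\beta]\le c$, and either $s=1$ or $\beta^T\Phi_sy=y$ for some $y\ne0$.*

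PROOF. We may assume that, for all $s\in[0,1]$, $\beta\in K$ and $y\neq0$,

$$\beta^T\Phi_sy=y\quad\Longrightarrow\quad\operatorname{Tr}[\beta^T\Phi_s\beta]>c.\tag{3.1}$$

Take $b$ from Theorem 3.1(b), and put $Y:=Y^b$ and $U_s(t):=2V^b(t)+ct-Y(t)^T\Phi_sY(t)$. The set $\Sigma$ of all $s$ with $U_s\ge0$ on $[0,\infty)$ is closed and contains $0$. We claim that it is open in $[0,1]$.

Fix $s\in\Sigma$ and omit it from the notation. By (3.1) and compactness, there is $N>0$ such that

$$N|y-\beta^T\Phi y|^2+\operatorname{Tr}[\beta^T\Phi\beta]-c\ge1/N\qquad\text{for }\beta\in K,\ |y|=1.\tag{3.2}$$

Choose $\varepsilon>0$ with $8\varepsilon\max_K\operatorname{Tr}[\beta^T\beta]\le1$. Fix $t$, and condition on $\mathcal F(t)$ on the event that $R:=|Y(t)|>0$. Define

$$\lambda:=2N/R^2,\qquad\tau:=\inf\{r\ge t:|Y(r)-Y(t)|\ge R/2\}\wedge(t+\varepsilon R^2).$$

By (2.1), the process $G(r):=\exp\{-\lambda U(r)-\lambda(r-t)/N\}$ has drift

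$$\lambda G\big\{2\lambda|Y-b^T\Phi Y|^2+\operatorname{Tr}[b^T\Phi b]-c-1/N\big\}.$$

On $[t,\tau]$ we have $2\lambda\ge N/|Y|^2$, so the drift is nonnegative by (3.2). Since $U\ge0$, $G$ is a bounded submartingale there. Doob's inequality shows that $\tau=t+\varepsilon R^2$ with conditional probability at least $1/2$. Consequently,

$$e^{-2NU(t)/R^2}\le\mathrm E[e^{-\lambda(\tau-t)/N}|\mathcal F(t)]\le\tfrac12(1+e^{-2\varepsilon}).$$

Thus $U\ge\eta|Y|^2$ for a constant $\eta>0$, which proves the claim.

It follows that $1\in\Sigma$. Taking expectations in $U_1(1)\ge0$ gives $c\ge\min_K\operatorname{Tr}[\beta^T\Phi_1\beta]$. $\square$

PROOF OF THEOREM 3.3. Steps 1–4 give the lower bounds. In them, $K=[a,A]$ and we may assume $c:=c(K)<\infty$.

*Step* 1. Let $\Phi\ge0$. There exist $\beta\in K$ and an eigenvalue $r\ge0$ of $\beta\Phi$ such that

$$\operatorname{Tr}[\beta\Phi\beta]\le cr.\tag{3.3}$$

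To see this, apply Lemma 3.4 to $\Phi_s=sn\Phi$. If the tangency alternative occurs for some $n$, take $r=1/(sn)$. Otherwise, letting $n\to\infty$ produces $\beta\in K$ with $\beta\Phi=0$, and we take $r=0$.

Now choose $\Phi=I_d$. If $r=0$, then $\beta=0$ and $a^+=0$, so there is nothing to prove. If $r>0$, the monotonicity of eigenvalues shows that the squares of the other $d-1$ eigenvalues of $\beta$ sum to at least $a_2^2+\dots+a_d^2$. Hence

$$c\ge r+(a_2^2+\dots+a_d^2)/r.$$

This gives the lower bounds in (b) and in the display in (c).

*Step* 2. Choose $\Phi=uu^T$ in (3.3). Then $r=u^T\beta u$; this is also true if $r=0$, since then $\beta u=0$. So $u^T\beta u\ge0$ and $2|\beta u|\le2\sqrt{cr}\le c+r$. Hence $A\ge0$, and for every $u$ there is $\beta\in K$ with

$$2e^T\beta u-u^T\beta u\le c\qquad\text{for all unit vectors }e.\tag{3.4}$$

Taking for $u=e$ a top eigenvector of $a$, we obtain $c\ge a_1$.

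*Step* 3. We show that $c\ge a_1+a_2$ if $d\ge2$. By Step 2 we may assume $a_2>0$. We will use the identity

$$\operatorname{Tr}[\beta B^{-1}\beta]=2\operatorname{Tr}[\beta]-\operatorname{Tr}[B]+\operatorname{Tr}[(B-\beta)B^{-1}(B-\beta)],\qquad B>0.\tag{3.5}$$

Work in an eigenbasis of $a$, and let a prime denote the upper left $2\times2$ block, so that $a'=\operatorname{diag}[a_1,a_2]$. For $s>0$ put $\delta:=(1-s)/s$, $B:=a'+\delta I_2$ and $\Phi_s:=B^{-1}\oplus0$. Take $\beta$ and $s$ from Lemma 3.4; necessarily $s>0$.

If $\beta\Phi_sy=y\ne0$, then $\Phi_sy=(p,0)$ with $p\ne0$ and $\beta'p=Bp$. So $\delta$ is an eigenvalue of $\beta'-a'\ge0$, and $\operatorname{Tr}[\beta']\ge\operatorname{Tr}[a']+\delta$. This inequality is also true if $s=1$. By (3.5),

$$c\ge\operatorname{Tr}[\beta'B^{-1}\beta']\ge2(\operatorname{Tr}[a']+\delta)-(\operatorname{Tr}[a']+2\delta)=a_1+a_2.$$

*Step* 4. For $d=1$, part (a) follows from Step 2. Let $d=2$. The minimax theorem gives

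$$m(K)=\inf_{\beta\in K}\sup_{Q\le I_2}\operatorname{Tr}[Q\beta]=\sup_{Q\le I_2}\min_{\beta\in K}\operatorname{Tr}[Q\beta].$$

If $0\le Q\le I_2$, then $\operatorname{Tr}[Qa]\le a_1+a_2\le c$. If $Q\le0$, then $\operatorname{Tr}[QA]\le0\le c$. In the remaining case, $Q=q(ee^T-ff^T)$ with $0<q\le1$ and $|e|=1$. Then (3.4) with $u=e+f$ provides $\beta\in K$ such that

$$\operatorname{Tr}[Q\beta]=q(2e^T\beta u-u^T\beta u)\le c.$$

Hence $m(K)\le c$, and (a) is proved.

*Step* 5. For the upper bounds, let $a_0$ and $D$ be positive definite and $B:=a_0+D$. For $y\ne0$ define

$$\beta(y):=a_0+\frac{Dpp^TD}{p^TDp},\qquad p:=B^{-1}y,$$

and let $\beta(0)$ be any one of these matrices. Then $a_0\le\beta(y)\le B$ and $\beta(y)B^{-1}y=y$. An SDE with a bounded, measurable, symmetric and uniformly positive definite diffusion coefficient has a weak solution ([12], Theorem 2.6.1). Solve $dY=\beta(Y)dW$, $Y(0)=0$, and put $b:=\beta(Y)$. The martingale term in (2.1) vanishes for $\Phi=B^{-1}$, so Lemma 3.2 gives

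$$c([a_0,B])\le\sup_y\operatorname{Tr}[\beta(y)B^{-1}\beta(y)].\tag{3.6}$$

The choice $a_0=I_d$, $B=rI_d$ completes (b); for $r=1$ use a constant integrand.

Next take $a_0=a^++\varepsilon I_d$ and $B=rI_d$ with $r>a_1+\varepsilon$. The largest eigenvalue of $\beta(y)$ is $r$. By interlacing, its $(i+1)$st eigenvalue is at most $a_i+\varepsilon$. Thus $c_*(a)\le r+r^{-1}\sum_{i<d}(a_i+\varepsilon)^2$. Letting $\varepsilon\searrow0$ and $r\searrow(\sum_{i<d}a_i^2)^{1/2}$ gives the upper bound in the display in (c).

Finally, $b\equiv a^+$ shows that $c_*(a)\le\operatorname{Tr}[a^+]$. Step 3 gives equality if $a$ has at most two positive eigenvalues. If it has $k\ge3$, carry out the construction on the range of $a^+$, with $a_0$ the restriction of $a^+$ and $D=\delta I_k$, and extend $b$ by zero. By (3.5) and (3.6),

$$c_*(a)\le\operatorname{Tr}[a^+]-(k-2)\delta+(k-1)\delta^2/a_k,$$

which is less than $\operatorname{Tr}[a^+]$ for small $\delta>0$. $\square$

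A lower bound on $b$ does not suffice without some control of its size, even for $d=1$. The following example uses doubling strategies and is in the spirit of the approximation results of [13].

EXAMPLE 3.5. Let $d=1$, $s_k:=k^{-4}$ and $\Delta_k:=s_k-s_{k+1}$. On $[s_{k+1},s_k)$, put $f(t):=(\Delta_k/(s_k-t))^{1/2}$ until $\int_{s_{k+1}}^tf\,dW$ reaches $W(s_{k+2})-W(s_{k+1})$, which happens before $s_k$. Put $f:=0$ at all other times.

The variable $\int_{s_{k+1}}^{s_k}f^2dt$ is a Brownian hitting time of an independent $N(0,\Delta_{k+1})$ level. Its moment of order $1/3$ is $O(k^{-5/3})$, so $\int_0^1f^2dt<\infty$. For $b:=1+f\ge1$, telescoping gives

$$Y^b(t)=W(t)-W(s_{k+2})+\int_{s_{k+1}}^tf\,dW,\qquad t\in[s_{k+1},s_k].$$

Hence $\mathrm E\int_{s_{k+1}}^{s_k}(Y^b)^2dt=O(\Delta_k^2)$, and Doob's inequality yields $\mathrm E[\sup_{t\le s_k}V^b(t)^2]=O(s_k^2/k)$. Summing along $k=2^n$ shows that $V^b(t)/t\to0$, whereas $c_*(1)=1$.

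We pass to the scale $h(t)$.

THEOREM 3.6. (a) *For every $K$-valued $b$,*

$$\limsup_{t\searrow0}\frac{2V^b(t)}{h(t)}\le\Lambda(K),$$

*and $\Lambda(K)$ is the supremum of the left-hand side over deterministic $K$-valued $b$.*

(b) *For $\mu\ge0$ and $K_\mu:=\{\beta\in\mathcal M^d:|\beta+\mu I_d|\le1\}$, we have $\Lambda(K_\mu)=(1+\mu)/(1+2\mu)$.*

The case $\mu=0$ is Theorem 3.1(a) of [6]. The limit $1/2$ as $\mu\to\infty$ corresponds to Opial's inequality [14]. We need two lemmas. The first uses Föllmer's entropy estimate [9], and the second follows the usual proof of Strassen-type laws (cf. [3]).

LEMMA 3.7. *Let $\lambda>\Lambda(K)$, $q\in(0,1)$, and let $b_n$ be $K$-valued integrands. Then, almost surely, $\sup_{t\le q^n}2V^{b_n}(t)\le\lambda h(q^n)$ for all large $n$.*

PROOF. Fix $\lambda'\in(\Lambda(K),\lambda)$. By scaling and the Borel–Cantelli lemma, it suffices to show that

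$$p:=P\Big[\sup_{t\le1}2V^b(t)\ge x\Big]\le Ce^{-x/(2\lambda')},$$

uniformly in $x>0$ and in $K$-valued $b$. Assume $p>0$, let $\tau$ be the hitting time of $x$ by $2V^b$, and put $Q:=P[\cdot|\tau\le1]$. By Girsanov's theorem for absolutely continuous measures ([11], Theorem III.3.11), $W=\tilde W+\int_0^\cdot\theta\,dr$ with a $Q$-Brownian motion $\tilde W$.

For $\phi:=\theta\mathbf 1_{\{|\theta|\le n\}}$ we have $\mathrm E_Q\exp(\int_0^1\phi^TdW-\frac12\int_0^1|\phi|^2dr)\le1/p$. Applying Jensen's inequality and letting $n\to\infty$, we get

$$H:=\mathrm E_Q\int_0^1|\theta|^2dr\le2\log(1/p).$$

With $\tilde Y:=\int_0^\cdot b\,d\tilde W$, we have under $Q$

$$x=2\int_0^\tau(Y^b)^Td\tilde W+2\int_0^\tau\tilde Y^T\theta\,dr+J(b,\theta\mathbf 1_{[0,\tau]}).$$

The first term has mean zero. Hence $x\le C_1\sqrt H+\Lambda(K)H\le C_2+\lambda'H$, where $C_1,C_2$ depend only on $K$ and $\lambda'$. This is the required estimate. $\square$

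LEMMA 3.8. *Let $\psi$ be bounded and measurable, $\|\theta\|_{L^2}<1$ and $\eta>0$. Let $(\varepsilon_n)$ be positive and bounded with $\varepsilon_n\sqrt n\to\infty$. Put $t_n:=n^{-n}$, $\ell_n:=t_n-t_{n+1}$ and*

$$b(t):=\varepsilon_n\psi((t-t_{n+1})/\ell_n),\qquad t\in(t_{n+1},t_n],\ n\ge2.$$

*Then, almost surely, there is a subsequence along which*

$$\frac{2V^b(t_n)}{\varepsilon_nh(t_n)}\to J(\psi,\theta)\qquad\text{and}\qquad\operatorname{dist}\Big(W(t_n),\,\mathbb R\int_0^1\theta\,dr\Big)\le2\eta\sqrt{t_n}.$$

PROOF. The processes $W_n(r):=\ell_n^{-1/2}(W(t_{n+1}+r\ell_n)-W(t_{n+1}))$, $r\in[0,1]$, are independent Brownian motions. Put $r_n:=\sqrt{2\log n}$ and $B_n:=W_n-r_n\int_0^\cdot\theta\,dr$. The double integral $\mathcal I_n$ of $\psi$ with respect to $W_n$ over $[0,1]$ satisfies

$$2\mathcal I_n=r_n^2J(\psi,\theta)+r_nG_1(B_n)+G_2(B_n)$$

for fixed Wiener functionals $G_1,G_2$. For large $C$, the set $E$ of paths $B$ with $|B(1)|\le\eta$ and $|G_1(B)|+|G_2(B)|+|\int_0^1\theta^TdB|\le C$ has Wiener measure $p>0$. The Cameron–Martin formula gives

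$$P[B_n\in E]\ge p\,e^{-Cr_n}n^{-\|\theta\|_{L^2}^2}.$$

These probabilities are not summable, so $B_n\in E$ infinitely often. Next,

$$V^b(t_n)=\varepsilon_n\ell_n\mathcal I_n+V^b(t_{n+1})+Y^b(t_{n+1})^T(W(t_n)-W(t_{n+1})).$$

By Lemma 3.7 and the Brownian law of the iterated logarithm, $|V^b|$, $|Y^b|^2$ and $|W|^2$ are $O(h)$. Since $h(t_{n+1})=O(h(t_n)/n)$, the last two terms are $O(h(t_n)/\sqrt n)$, and $W(t_{n+1})=o(\sqrt{t_n})$. The lemma follows because $h(t_n)\sim r_n^2\ell_n$. $\square$

PROOF OF THEOREM 3.6. (a) Lemma 3.7 with $b_n=b$ bounds the upper limit by $\lambda/q$. Let $\lambda\searrow\Lambda(K)$ and $q\nearrow1$. Optimality follows from Lemma 3.8 with $\varepsilon_n=1$.

(b) Put $f(u):=\int_u^1\theta\,dr$, $x:=|f(0)|\le1$ and $\ell(u):=\int_0^u|\theta|\,dr\le1$. Then $|f|\le\min\{x+\ell,1-\ell\}$, and for $K_\mu$-valued $\psi$,

$$J(\psi,\theta)=2\int_0^1f^T\psi\theta\,du\le2\int_0^1|f||\theta|\,du-\mu x^2\le\frac{(1+x)^2}2-(1+\mu)x^2.$$

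The right-hand side has its maximum $(1+\mu)/(1+2\mu)$ at $x=1/(1+2\mu)$. Equality holds for $f(u)=\min\{x+u,1-u\}e$ with $|e|=1$, and $\psi=(\operatorname{sgn}(e^T\theta)-\mu)I_d$. $\square$

We can now weaken (1.1) to conditions of optimal order.

THEOREM 3.9. *Let $\beta\in\mathcal S^d$.*

(a) *If $\int_0^t|b-\beta|^2dr=o(t)$, then $\limsup_{t\searrow0}2V^b(t)/h(t)=\max\{\lambda^*(\beta),0\}$.*

(b) *If $\beta\ge0$ and $\int_0^t|b-\beta|^2dr=o(t/L(t)^2)$, then (1.2) holds.*

(c) *Let $\beta\ge0$ and $\kappa>0$. Put $\nu:=1$ if $\beta$ is invertible and $\nu:=2$ otherwise. If $\limsup_{t\searrow0}|b(t)-\beta|L(t)\le\kappa$, then*

$$-\operatorname{Tr}[\beta]-\nu\kappa\le\liminf_{t\searrow0}\frac{2V^b(t)}t\le-\operatorname{Tr}[\beta].$$

*Both bounds are attained by deterministic symmetric $b$.*

By (c), $o$ cannot be replaced by $O$ in (b). Constant integrands show the same for (a).

PROOF. (a), (b) Both statements are true for $b\equiv\beta$, by Theorem 3.3 of [6]. We estimate $V^{b-\beta}$ by time change, as in the proof of that theorem. Put $w:=1$ in case (a) and $w:=L^{-2}$ in case (b). The components of $Y^{b-\beta}$ have quadratic variation $o(tw)$. The Dambis–Dubins–Schwarz theorem and the law of the iterated logarithm give $|Y^{b-\beta}|^2=o(twL)$. Hence $\langle V^{b-\beta}\rangle=o(t^2wL)$, and the same argument gives $V^{b-\beta}=o(t\sqrt w\,L)$. This is $o(h)$ in case (a) and $o(t)$ in case (b).

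(c) The upper bound is Theorem 3.1(a) with $K=\{\beta\}$, and $b\equiv\beta$ attains it. For the lower bound, fix $\kappa'>\kappa$ and $q\in(0,1)$. For small $t$ put $\tilde b:=(b-\beta)\mathbf 1_{\{|b-\beta|\le\kappa'/L\}}$. Then $V^{\tilde b}=V^{b-\beta}$ in a random neighborhood of zero.

With $\delta_n:=\kappa'/L(q^n)$, the processes $b_n:=-\mu I_d-\delta_n^{-1}\tilde b\,\mathbf 1_{[0,q^n]}$ are $K_\mu$-valued for large $n$. Let $\lambda>\Lambda(K_\mu)$. By Lemma 3.7, for large $n$ and $t\in(q^{n+1},q^n]$,

$$2V^b(t)+\operatorname{Tr}[\beta]t\ge W(t)^T(\beta-\mu\delta_nI_d)W(t)-2\lambda\kappa't/q.$$

The quadratic form is nonnegative for large $n$ if $\mu=0$, and for every $\mu$ if $\beta$ is invertible. The lower bound now follows from Theorem 3.6(b).

To attain it, add to $\beta$ the integrand of Lemma 3.8 with $\varepsilon_n=\kappa/\log n$. Fix $s\in(0,1)$ and a unit vector $e$.

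- If $\beta$ is invertible, take $(\psi,\theta)=(I_d,se)$ on $[0,1/2]$ and $(-I_d,-se)$ on $(1/2,1]$.
- Otherwise choose $e\in\ker\beta$ and take $(\psi,\theta)=(-I_d,se)$.

In both cases $\beta\int_0^1\theta\,dr=0$ and $J(\psi,\theta)=-\nu s^2/2$. Since $\varepsilon_nh(t_n)\sim2\kappa t_n$, Lemma 3.8 yields

$$\liminf_{t\searrow0}2V^b(t)/t\le-\operatorname{Tr}[\beta]-\nu\kappa s^2+4|\beta|\eta^2.$$

The integrand does not depend on $s$ or $\eta$, so we may let $s\nearrow1$ and $\eta\searrow0$. $\square$

**4. Applications to stochastic control.** We now derive a dynamic programming equation (DPE) for hedging with a gamma that is merely measurable. No smoothness of the value function is assumed.

4.1. *Super-replication under gamma constraints.* We treat two models together. In the Black–Scholes model, $\mathcal O:=(0,\infty)^d$ and $\bar s:=\operatorname{diag}[s]$. In the Bachelier model, $\mathcal O:=\mathbb R^d$ and $\bar s:=I_d$. Prices start from $S(t)=s\in\mathcal O$ and follow $dS=\bar S\sigma\,dW$, where $\sigma$ is invertible. Portfolio and wealth are

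$$\pi(r)=y+\int_t^r\alpha\,du+\int_t^r\gamma\,dS,\qquad X(r)=x+\int_t^r\pi^TdS.$$

Fix $\Gamma_*\le\Gamma^*$ in $\mathcal S^d$. A control $(y,\alpha,\gamma)$ is admissible if $y\in\mathbb R^d$, the processes $\alpha$ and $\gamma$ are $\mathbb F^W$-progressively measurable, $\alpha$ is bounded, and $\Gamma:=\bar S\gamma\bar S$ takes values in $[\Gamma_*,\Gamma^*]$. Nothing below changes if $\gamma$ is also required to be bounded, as in [6].

For a measurable payoff $g\ge0$, let $v(t,s)$ be the infimum of all $x$ such that $X(T)\ge g(S(T))$ for some admissible control. Since $X$ is a martingale, $v\ge0$. We write $v_*$ for the lower semicontinuous envelope of $v$.

4.2. *DPE for the value function.* Define

$$\mathcal L\varphi:=\varphi_t+\tfrac12\operatorname{Tr}[\sigma^T\bar sD^2\varphi\,\bar s\sigma],\qquad K(s,H):=[\sigma^T(\Gamma_*-\bar sH\bar s)\sigma,\ \sigma^T(\Gamma^*-\bar sH\bar s)\sigma].$$

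THEOREM 4.1. *Let $\varphi$ be smooth, and let $v_*-\varphi$ have a finite local minimum at $(t,s)\in[0,T)\times\mathcal O$. Then, at this point,*

$$-\mathcal L\varphi\ge\tfrac12c(K(s,D^2\varphi)).\tag{4.1}$$

*If $d\le2$, this is equivalent to*

$$-\varphi_t-\tfrac12\operatorname{Tr}[\sigma^T\Gamma\sigma]\ge0\quad\text{for some }\Gamma\in[\Gamma_*,\Gamma^*]\text{ with }\Gamma\ge\bar sD^2\varphi\,\bar s.\tag{4.2}$$

For $d=1$ in the Black–Scholes model, (4.2) is the supersolution inequality for equation (4.24) of [6].

PROOF. The equivalence is Theorem 3.3(a). Let $v^M$ be the value function under the additional constraint $|\alpha|\le M$. We first prove (4.1) with $v^M_*$ in place of $v_*$. Steps 1 and 2 follow the scheme of [8].

*Step* 1: *Dynamic programming.* Add a constant to $\varphi$ so that the minimum is zero. Since $v^M\ge0$, multiplying by a cutoff function lets us assume that $\varphi$ has compact support and $\varphi\le v^M$ everywhere. Choose $(t_n,s_n)\to(t,s)$ and $x_n>v^M(t_n,s_n)$ such that $e_n:=x_n-\varphi(t_n,s_n)\to0$. Let $(y_n,\alpha_n,\gamma_n)$ super-replicate from $x_n$, with $|\alpha_n|\le M$, and put $\delta_n:=\sqrt{e_n}$ and $\tau_n:=t_n+\delta_n$.

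If the Brownian path up to $\tau_n$ is frozen, the remaining control is, for almost every such path, admissible with the same bound $M$ and super-replicating. Therefore

$$X(\tau_n)\ge v^M(\tau_n,S(\tau_n))\ge\varphi(\tau_n,S(\tau_n)).$$

*Step* 2: *Application of Itô's lemma.* Put $\zeta_n:=y_n-D\varphi(t_n,s_n)$. Applying Itô's lemma to $\varphi$ and $D\varphi$, we get

$$0\le e_n-\int_{t_n}^{\tau_n}\mathcal L\varphi\,dr+\int_{t_n}^{\tau_n}\Big\{\zeta_n+\int_{t_n}^r(\alpha_n-\mathcal LD\varphi)\,du+\int_{t_n}^r(\gamma_n-D^2\varphi)\,dS\Big\}^TdS.$$

Divide by $\delta_n$, and rescale $W$ on $[t_n,\tau_n]$ to a Brownian motion $W_n$ on $[0,1]$. The matrices $\bar S^{\pm1}$ converge to $\bar s^{\pm1}$ in every $L^p$, uniformly on $[t_n,\tau_n]$, and $\alpha_n$ and $\Gamma_n$ are uniformly bounded. By the Itô isometry,

$$0\le-\mathcal L\varphi(t,s)+\eta_n^T(\bar s\sigma W_n(1)+R_n')+V^{b_n}(1)+R_n.\tag{4.3}$$

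Here $\eta_n:=\zeta_n/\sqrt{\delta_n}$, the remainders $R_n,R_n'$ tend to zero in $L^2$, and

$$b_n(r):=\sigma^T\big(\Gamma_n(t_n+\delta_nr)-\bar sD^2\varphi(t,s)\bar s\big)\sigma\in K(s,D^2\varphi(t,s)).$$

*Step* 3: *Passage to the limit.* The sequence $(\eta_n)$ is bounded. Otherwise, dividing (4.3) by $|\eta_n|$ and passing to a subsequence would show that a nondegenerate centered Gaussian variable is nonnegative. So Lemma 3.2 applies with $c=-2\mathcal L\varphi(t,s)$, and it gives (4.1).

*Step* 4: *Removing the bound on $\alpha$.* We may assume that the minimum of $v_*-\varphi$ is strict. Since $v^M\searrow v$, the minimizers of $v^M_*-\varphi$ over a small compact neighborhood converge to $(t,s)$, and (4.1) holds at these points for large $M$.

It remains to check that $c$ is lower semicontinuous. Let $K_n\to K$ in the Hausdorff distance, with $c(K_n)\to c<\infty$. Projecting optimal integrands for $K_n$ onto $K$ changes their double integrals at time $1$ by $o(1)$ in $L^2$. Lemma 3.2 then gives $c(K)\le c$. $\square$

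EXAMPLE 4.2. Consider the Bachelier model with $d\ge3$, $\sigma=I_d$, $g=0$, $\Gamma_*=I_d$ and $\Gamma^*=\sqrt{d-1}\,I_d$. By translation invariance and scaling, $v(t,s)=k(T-t)$ for a constant $k$. Theorems 3.1(b) and 3.3(b), with $y=0$ and $\alpha=0$, give $k\le\sqrt{d-1}$. Theorem 4.1 gives the reverse inequality. Thus

$$v(t,s)=\sqrt{d-1}\,(T-t).$$

This function satisfies (4.1) with equality. It violates (4.2), which would require $-v_t\ge d/2$.

4.3. *Discussion of the assumptions and related literature.* The supersolution theorems of [7] and [8] hold in every dimension, under regularity conditions on $\gamma$. Theorem 4.1 shows that these conditions are unnecessary for the constraints considered here when $d\le2$. The case $d=1$ is the problem posed in Section 4.4 of [6]. Example 4.2 shows that for $d\ge3$ a discontinuous gamma can lower the price below what (4.2) permits.

We have not addressed the subsolution property. For a general interval $[a,A]$ in dimension $d\ge3$, Theorem 3.1 identifies the optimal constant as the value of a convex problem on a fixed time interval, but we do not have a closed formula for it.

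## REFERENCES

[1] ABI JABER, E., BOUCHARD, B. and ILLAND, C. (2019). Stochastic invariance of closed sets with non-Lipschitz coefficients. *Stochastic Process. Appl.* **129** 1726–1748.

[2] ABI JABER, E. and TAPPE, S. (2026). Stochastic invariance in infinite dimension beyond Lipschitz coefficients. arXiv:2602.18902.

[3] BALDI, P. (1986). Large deviations and functional iterated logarithm law for diffusion processes. *Probab. Theory Related Fields* **71** 435–453.

[4] BARDI, M. and JENSEN, R. (2002). A geometric characterization of viable sets for controlled degenerate diffusions. *Set-Valued Anal.* **10** 129–141.

[5] BUCKDAHN, R., QUINCAMPOIX, M., RAINER, C. and TEICHMANN, J. (2010). Another proof for the equivalence between invariance of closed sets with respect to stochastic and deterministic systems. *Bull. Sci. Math.* **134** 207–214.

[6] CHERIDITO, P., SONER, H. M. and TOUZI, N. (2005). Small time path behavior of double stochastic integrals and applications to stochastic control. *Ann. Appl. Probab.* **15** 2472–2495.

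[7] CHERIDITO, P., SONER, H. M. and TOUZI, N. (2005). The multi-dimensional super-replication problem under gamma constraints. *Ann. Inst. H. Poincaré Anal. Non Linéaire* **22** 633–666.

[8] CHERIDITO, P., SONER, H. M., TOUZI, N. and VICTOIR, N. (2007). Second-order backward stochastic differential equations and fully nonlinear parabolic PDEs. *Comm. Pure Appl. Math.* **60** 1081–1110.

[9] FÖLLMER, H. (1985). An entropy approach to the time reversal of diffusion processes. *Lecture Notes in Control and Inform. Sci.* **69** 156–163. Springer, Berlin.

[10] GILBARG, D. and SERRIN, J. (1956). On isolated singularities of solutions of second order elliptic differential equations. *J. Analyse Math.* **4** 309–340.

[11] JACOD, J. and SHIRYAEV, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, Berlin.

[12] KRYLOV, N. V. (1980). *Controlled Diffusion Processes*. Springer, New York.

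[13] LEVENTAL, S. and SKOROHOD, A. V. (1997). On the possibility of hedging options in the presence of transaction costs. *Ann. Appl. Probab.* **7** 410–443.

[14] OPIAL, Z. (1960). Sur une inégalité. *Ann. Polon. Math.* **8** 29–32.

[15] SONER, H. M. and TOUZI, N. (2002). Stochastic target problems, dynamic programming, and viscosity solutions. *SIAM J. Control Optim.* **41** 404–424.
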